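\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\call{\mathcal L}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{The unexpected quartic surface as a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
   Bauer, Malara, Szemberg and Szpond found $31$ points in $\P^3$ through which
   there passes, contrary to the dimension count, a quartic with a triple point at
   a general point. This quartic also has four double points. We write its equation
   as a $4\times 4$ determinant and obtain all five singular points at once from the
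   identity $x^3-3a^2x+2a^3=(x-a)^2(x+2a)$.
\end{abstract}


\section{Introduction}

   Let $W$ be a finite subset of $\P^N(\C)$ and let $V$ be the vector space of
   forms of degree $d$ vanishing on $W$. Denote by $\call_N(d;W,m)$ the linear
   system of those members of $V$ which have multiplicity at least $m$ at a general
   point. Counting conditions suggests that its projective dimension is
   \begin{equation}\label{eq:edim}
      \max\left\{-1,\ \dim V-\binom{N+m-1}{N}-1\right\}.
   \end{equation}
   When the true dimension is larger, the system is called \emph{special} and its
   members are called \emph{unexpected}.

   Cook II, Harbourne, Migliore and Nagel \cite{CHMN} developed the theory of
   unexpected plane curves, starting from an example of Di Gennaro, Ilardi and
   Vall\`es \cite{DIV}. The first unexpected surface was the quartic of Bauer, Malara,
   Szemberg and Szpond \cite[Theorem~6]{BMSS}. Many more examples followed, see
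   \cite{HMNT} and the survey \cite{HMN}.

   The proof in \cite{BMSS} determines generators of the ideal of the $31$ base
   points, displays a polynomial with twelve terms, and leaves its singularities to
   be checked by calculation. Szpond \cite[Section~3]{Szp} carried out this
   calculation by hand for the triple point. She evaluates the first and second
   derivatives, using symmetry and a Jacobi-type identity. Determinants entered the
   subject in a different way in \cite{DFHMST}, where an unexpected hypersurface is
   described by an interpolation matrix. For quartic surfaces this matrix has size
   $35\times35$, and it accounts only for as many base points as the dimension count
   allows.

   In this note we observe that the polynomial of \cite{BMSS} is a $4\times4$
   determinant. The base points can be read off from the matrix, and two row
   operations exhibit the triple point together with the four other singular points.
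   We also replace the computation of the ideal by a short argument with characters.
   The configuration, the surface and its singular points are all due to \cite{BMSS}.
   Our contribution is the determinantal form, which we have not seen elsewhere, and
   the resulting proof.

   The theorem of \cite{BMSS} is Theorem~\ref{thm:main} below, and
   Section~\ref{sec:proof} contains its entire proof. The other two sections are
   complements. In Section~\ref{sec:geometry} we show that the genericity condition
   under which we obtain four \emph{double} points, implicit in \cite{BMSS}, is
   necessary as well as sufficient. In Section~\ref{sec:higher} we extend the
   determinant to higher dimensions.


\section{A determinant through 31 points}\label{sec:proof}

   Let $Z\subset\P^3$ be the set of the $27$ points with $x_0^3=x_1^3=x_2^3=x_3^3$,
   let $E_0,\dots,E_3$ be the coordinate points, and put
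   $$W=Z\cup\{E_0,E_1,E_2,E_3\}.$$
   We write $V$ for the space of quartic forms vanishing on $W$.

\begin{lemma}\label{lem:V}
   The space $V$ consists of the forms $\sum_{i,j}c_{ij}\,x_ix_j^3$ with $c_{ii}=0$
   and $\sum_jc_{ij}=0$ for all $i$. In particular $\dim V=8$.
\end{lemma}

\begin{proof}
   Normalize the points of $Z$ by $x_0=1$. Then $Z$ is a group under coordinatewise
   multiplication, and monomials restrict to characters of $Z$. Two quartic monomials
   give the same character exactly when their exponents agree modulo $3$. Distinct
   characters are linearly independent, so a quartic vanishes on $Z$ if and only if
   its coefficients add up to zero in each congruence class. A quartic monomial with
   all exponents at most $2$ is alone in its class. The remaining ones are the
   $x_ix_j^3$, and they form one class for each $i$. Finally, $c_{ii}$ is the value
   at $E_i$.
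\end{proof}

   A triple point in $\P^3$ amounts to $10$ conditions, so \eqref{eq:edim} predicts
   that $\call_3(4;W,3)$ is empty. For a point $R=(a_0:a_1:a_2:a_3)$ we set
   \begin{equation}\label{eq:det}
      Q_R=\det\begin{pmatrix}
         1        & 1        & 1        & 1\\[2pt]
         a_0^3    & a_1^3    & a_2^3    & a_3^3\\[2pt]
         a_0^2x_0 & a_1^2x_1 & a_2^2x_2 & a_3^2x_3\\[2pt]
         x_0^3    & x_1^3    & x_2^3    & x_3^3
      \end{pmatrix},
   \end{equation}
   and for $i=0,\dots,3$ we denote by $R_i$ the point obtained from $R$ by replacing
   $a_i$ with $-2a_i$. We compute the multiplicity of a form at $R$ or $R_i$ as its
   order of vanishing at the corresponding vector in $\C^4$.

\begin{theorem}[Bauer, Malara, Szemberg, Szpond]\label{thm:main}
   The system $\call_3(4;W,3)$ is special. More precisely, for every
   $R\in\P^3\setminus W$ the form $Q_R$ is a non-zero quartic vanishing on $W$, and
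   $$\mult_RQ_R\geq3,\qquad \mult_{R_i}Q_R\geq2\quad(i=0,\dots,3).$$
   The five points are distinct and all five inequalities are equalities, provided that
   \begin{equation}\label{eq:star}
      \text{no $a_i$ is zero and no three of the cubes $a_0^3,\dots,a_3^3$ are equal.}
      \tag{$*$}
   \end{equation}
\end{theorem}

\begin{proof}
   \emph{Base points.} At a point of $Z$ the fourth row of \eqref{eq:det} is a
   multiple of the first. At $E_i$ the third row is a multiple of the fourth. Hence
   $Q_R$ vanishes on $W$.

   \medskip
   \emph{Singular points.} Call the rows $r_1,\dots,r_4$. Replacing $r_4$ by
   $r_4-3r_3+2r_2$ and then $r_3$ by $r_3-r_2$ does not change the determinant, and
   the last two entries of column $j$ become
   \begin{equation}\label{eq:rows}
      a_j^2(x_j-a_j)\qquad\text{and}\qquad (x_j-a_j)^2(x_j+2a_j).
   \end{equation}
   The first two rows are constant, so $Q_R$ is a linear combination of the products
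   $$(x_j-a_j)\,(x_k-a_k)^2\,(x_k+2a_k),\qquad j\neq k.$$
   Three of the four linear factors vanish at $R$. Two of them vanish at $R_i$,
   namely the middle two if $k\neq i$ and the outer two if $k=i$. This proves the
   inequalities.

   \medskip
   \emph{Non-vanishing.} From now on let $\{i,j,k,l\}=\{0,1,2,3\}$. Expanding
   \eqref{eq:det} along the last two rows gives
   \begin{equation}\label{eq:laplace}
      Q_R=\sum_{i<j}\pm(a_k^3-a_l^3)\,(a_i^2\,x_ix_j^3-a_j^2\,x_jx_i^3).
   \end{equation}
   Suppose that $Q_R=0$. Then, whenever $a_i\neq0$, the other three coordinates have
   equal cubes. Pick such an $i$. If these cubes are zero, then $R=E_i$. If not, then
   all coordinates are non-zero, so any three cubes are equal and $R\in Z$. Thus
   $Q_R\neq0$ for $R\notin W$, and the system is special by Lemma~\ref{lem:V}.

   \medskip
   \emph{Exact multiplicities.} Assume \eqref{eq:star}. The five points are distinct
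   because no $a_i$ is zero. Given $i$, label the other indices so that
   $a_k^3\neq a_l^3$. Only one summand of \eqref{eq:laplace} involves both $x_i$ and
   $x_j$, so
   $$\partial_i\partial_jQ_R=\pm3(a_k^3-a_l^3)\,(a_i^2x_j^2-a_j^2x_i^2).$$
   The last factor has the value $-3a_i^2a_j^2\neq0$ at $R_i$, and its derivative
   with respect to $x_j$ has the value $2a_i^2a_j\neq0$ at $R$. Hence
   $\mult_{R_i}Q_R=2$ and $\mult_RQ_R=3$.
\end{proof}

\begin{remark}
   Written out with its signs, \eqref{eq:laplace} is the polynomial given in
   \cite{BMSS}. It is noted there that this polynomial, regarded as a quintic in $a$,
   vanishes to order three at $a=x$. This too follows from \eqref{eq:rows}, which
   shows that the determinant lies in the cube of the ideal
   $(x_0-a_0,\dots,x_3-a_3)\subset\C[a,x]$.
\end{remark}


\section{Uniqueness and degenerations of the quartic}\label{sec:geometry}

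   The next statement explains why a determinant appears. The ten linear equations in
   its proof are those of the interpolation matrix in \cite[Table~1]{Szp}. After a
   rescaling of the unknowns they describe an alternating form.

\begin{proposition}\label{prop:unique}
   Let $R\notin W$ be a point with no zero coordinate. Then every $f\in V$ with
   $\mult_Rf\geq3$ is a scalar multiple of $Q_R$.
\end{proposition}

\begin{proof}
   By Lemma~\ref{lem:V} we can write $f=\sum_{i,j}s_{ij}\,a_i^2x_i\,x_j^3$, where the
   matrix $S=(s_{ij})$ has zero diagonal and has $(1,1,1,1)$ in its kernel. The second
   derivatives of $f$ at $R$ are
   $$\partial_i\partial_jf=3a_i^2a_j^2(s_{ij}+s_{ji})\quad(i\neq j),\qquad
     \partial_j^2f=6a_j\sum_ia_i^3s_{ij}.$$
   They vanish, so $S$ is skew-symmetric and has also $(a_0^3,\dots,a_3^3)$ in its
   kernel. The two kernel vectors are independent since $R\notin Z$. Thus $S$ is an
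   alternating form on the two-dimensional quotient of $\C^4$ by their span, and such
   a form is unique up to a scalar.
\end{proof}

   The assertion about double points is stated in \cite{BMSS} without a condition on
   $R\notin W$. It has to be read for general $R$, and Theorem~\ref{thm:main} covers
   every point for which it is true:

\begin{corollary}
   If $R\notin W$ does not satisfy \eqref{eq:star}, then no quartic in $V$ has
   multiplicity at least $3$ at $R$ and exactly $2$ at each of $R_0,\dots,R_3$.
\end{corollary}

\begin{proof}
   If $a_i=0$, then $R_i=R$. Otherwise the only candidate is $Q_R$, by
   Proposition~\ref{prop:unique}, and for some $i$ the three cubes $a_j^3$ with
   $j\neq i$ are equal. By \eqref{eq:laplace} the variable $x_i$ then does not occur
   in $Q_R$, so $\mult_{R_i}Q_R=\mult_RQ_R\geq3$.
\end{proof}

\begin{remark}
   By contrast, multiplicity exactly $3$ at $R$ can be achieved for every $R\notin W$.
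   If at most one coordinate of $R$ is zero, then $a_ia_j(a_k^3-a_l^3)\neq0$ for some
   labelling of the indices, and the last step in the proof of Theorem~\ref{thm:main}
   gives $\mult_RQ_R=3$. If $a_k=a_l=0$, then $a_ia_j\neq0$, and we may replace $Q_R$
   by $x_i(x_k^3-x_l^3)\in V$. This quartic has multiplicity exactly $3$ at $R$ and is
   singular at $R_0,\dots,R_3$.
\end{remark}


\section{Quartics in higher dimensions}\label{sec:higher}

   Let $N=2n+1$ with $n\geq1$, and let $W_N\subset\P^N$ consist of the coordinate
   points and the points with $x_0^3=\dots=x_N^3$. The proof of Lemma~\ref{lem:V} shows
   that the quartics through $W_N$ form a vector space of dimension $N^2-1=4n(n+1)$.
   One triple point and $n-1$ double points amount to $(4n+1)(n+1)$ conditions, so the
   quartics in the following statement are unexpected. They were discovered by Szpond
   \cite{Szp}, who gives an explicit equation for $N=5$ and computer evidence for
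   larger $N$. She also states that their singularities are isolated, which we do not
   address.

\begin{proposition}
   For general points $R,P_1,\dots,P_{n-1}\in\P^{2n+1}$ there is a quartic
   hypersurface through $W_N$ with multiplicity at least $3$ at $R$ and at least $2$
   at each $P_t$.
\end{proposition}

\begin{proof}
   Extend the matrix in \eqref{eq:det} to the columns $j=0,\dots,N$. For each point
   $P_t=(b_0:\dots:b_N)$ append the two constant rows $(a_j^2b_j)_j$ and $(b_j^3)_j$.
   The result is a square matrix. Its determinant $Q$ vanishes on $W_N$ and has
   multiplicity at least $3$ at $R$, by the first two steps in the proof of
   Theorem~\ref{thm:main}. Subtracting the rows of $P_t$ from $r_3$ and $r_4$
   respectively produces two rows which vanish at $P_t$, so $\mult_{P_t}Q\geq2$.

   It remains to see that $Q$ is non-zero as a polynomial in $x$ and the coordinates
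   of the points. Split the columns into $n+1$ consecutive pairs. Let $x$ be supported
   on the second pair and $P_t$ on pair number $t+2$. The matrix is then block
   triangular. The first diagonal block has determinant $a_1^3-a_0^3$, and each of the
   others has a determinant of the form $y_iy_j(a_i^2y_j^2-a_j^2y_i^2)$, where $y$ is
   one of $x,P_1,\dots,P_{n-1}$. None of these vanishes identically.
\end{proof}


\end{document}
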